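\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\rep}{\operatorname{rep}}
\newcommand{\GenJF}{\operatorname{GenJF}}
\newcommand{\JF}{\operatorname{JF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\NEnd}{\operatorname{\mathsf{N}End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vdim}{\operatorname{\pmb{\dim}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bl}{\pmb{\lambda}}
\newcommand{\bc}{\pmb{c}}
\newcommand{\bd}{\pmb{d}}
\newcommand{\bv}{\pmb{v}}
\newcommand{\new}[1]{\textit{\textbf{#1}}}
\newcommand{\llrr}[1]{\llbracket #1 \rrbracket}

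\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\title[Canonical Jordan recoverability by a dimension count]{Canonical Jordan recoverability for $A_n$ type quivers by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be an $A_n$ type quiver. Dequêne proved that a subcategory of $\rep(Q)$ is canonically Jordan recoverable exactly when no two of its indecomposable objects are supported on adjacent intervals. We give a short proof of this theorem.

A dimension count shows that, for any quiver, a representation is recovered from its generic Jordan form data if and only if its number of indecomposable summands equals the sum of the values of the Tits form on the columns of these data. In type $A$ the Tits form is half a sum of squares, and the theorem follows from the inequality $x^2 \geqslant |x|$ for integers $x$.
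\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Canonical Jordan recoverability}

Let $Q$ be a finite quiver with vertices $1,\ldots,n$, and let $\rep(Q)$ be its category of finite-dimensional representations over an algebraically closed field $\KK$ of any characteristic. Subcategories are always full, and closed under direct sums and summands.

A nilpotent endomorphism $N$ of $X \in \rep(Q)$ has a Jordan type $\lambda^i$ at each vertex $i$. We put $\JF(N) = (\lambda^1,\ldots,\lambda^n)$. On a dense open subset of the variety $\NEnd(X)$ of nilpotent endomorphisms, $\JF$ takes a single value $\GenJF(X)$, the \new{generic Jordan form data} of $X$.

In the other direction, a tuple of partitions $\bl$ determines the set $\rep(Q,\bl)$ of representations on the spaces $\KK^{|\lambda^i|}$ that have a nilpotent endomorphism of type $\bl$. We say that $X$ is \new{recovered} if $\rep(Q,\GenJF(X))$ has a Zariski dense open subset consisting of representations isomorphic to $X$. A subcategory is \new{canonically Jordan recoverable} if all its objects are recovered. This notion is due to Garver, Patrias, and Thomas \cite{GPT}; we have stated it in the form used in \cite{Deq23}.

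\subsection{Adjacency-avoiding interval sets}

Suppose that $Q$ is of $A_n$ type, that is, an orientation of the path $1 - 2 - \cdots - n$. By Gabriel's theorem \cite{G72}, its indecomposable representations are, up to isomorphism, the representations $X_K$ indexed by the intervals $K = \llrr{a,b} \subseteq \{1,\ldots,n\}$. Here $X_K$ has $\KK$ at the vertices of $K$, identity maps between them, and zero elsewhere.

Two intervals are \new{adjacent} if, for some $i$, one ends at $i-1$ and the other begins at $i$. A set of intervals containing no such pair is \new{adjacency-avoiding}. Adjacency is an obstruction to recovery, as observed in \cite[Section 1.2]{Deq23}. We repeat the argument for completeness.

\begin{prop}\label{prop:nec}
If $K$ and $L$ are adjacent, then $X = X_K \oplus X_L$ is not recovered.
\end{prop}

\begin{proof}
Every $X_i$ has dimension at most one, so $\GenJF(X)$ is the type of the zero endomorphism. Hence $\rep(Q,\GenJF(X))$ is the affine space of all representations with the dimension vector of $X$. Those isomorphic to $X$ vanish on the arrow joining $K$ and $L$. They lie in a hyperplane, so they are not dense.
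\end{proof}

Our purpose is a new proof that there is no other obstruction.

\begin{theorem}[Dequêne \cite{Deq23}]\label{thm:main}
Let $Q$ be an $A_n$ type quiver with any orientation. A subcategory $\mathscr{C}$ of $\rep(Q)$ is canonically Jordan recoverable if and only if $\{K \mid X_K \in \mathscr{C}\}$ is adjacency-avoiding.
\end{theorem}

Let $m(X)$ be the number of indecomposable summands of $X$, counted with multiplicity. We attach to each tuple of partitions $\bl$ an integer $\chi(\bl)$, the sum of the values of the Tits form on its columns. For $X$ of dimension vector $\bd$, extended by $d_0 = d_{n+1} = 0$, the proof consists of the chain
\[
m(X) \;\geqslant\; \chi(\GenJF(X)) \;\geqslant\; \frac12 \sum_{i=1}^{n+1} |d_i - d_{i-1}| \;=\; m(X).
\]
The first inequality holds for every quiver, and it is an equality exactly when $X$ is recovered. The second comes from $x^2 \geqslant |x|$. The last equality holds when no two summands of $X$ have adjacent supports. At no point do we need to compute $\GenJF(X)$.

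\subsection{Earlier work}

Garver, Patrias, and Thomas \cite{GPT} proved canonical Jordan recoverability for the subcategory attached to a minuscule vertex of a Dynkin quiver. In type $A$, this is the case of Theorem~\ref{thm:main} in which all the intervals contain a given vertex.

The proof of Theorem~\ref{thm:main} in \cite{Deq23} builds on their analysis of reflection functors \cite[Theorems 3.10 and 3.12]{GPT}, and on the computation of $\GenJF$ by Greene--Kleitman invariants. It classifies the maximal adjacency-avoiding sets, treats the linear orientation by a double induction that tracks interlacing conditions, and then reaches the other orientations by a further induction. The later papers \cite{Deq24,DR25} apply the theorem to the Robinson--Schensted--Knuth (RSK) correspondence and to tilting theory. We know of no other proof. The one given here uses none of these ingredients, and is the same for all orientations.

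The tools we do use are classical. Counting pairs made of a representation and a nilpotent endomorphism, with the Tits form evaluated on columns as in Lemma~\ref{lem:tits}, is a step in the proof of Kac's theorem; see \cite{KR86} and \cite[\S 6]{CB93}. The same expression appears in Hua's formula \cite{Hua00}. Obtaining a bijection from two descriptions of the same irreducible varieties goes back to Steinberg's work on the Robinson--Schensted correspondence \cite{Ste88}. What we add is the observation that this count decides recoverability, and that adjacency avoidance forces equality in it.

\subsection{Outline of the paper}

Section~\ref{s:gen} fixes notation. Section~\ref{s:CJR} proves the numerical criterion for an arbitrary quiver, and Section~\ref{s:proof} deduces Theorem~\ref{thm:main}. Section~\ref{s:further}, which is not needed for the main result, shows that the same count gives the minuscule case of \cite{GPT} and the bijection underlying \cite{Deq24}.

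\section{Some generalities about representation spaces}
\label{s:gen}

For $\bd \in \mathbb{N}^n$, the group $G = \prod_i \GL_{d_i}(\KK)$ acts by change of basis on
\[
\rep(Q,\bd) = \prod_{\alpha : i \to j} \Hom_\KK(\KK^{d_i},\KK^{d_j}),
\]
and by conjugation on $\prod_i \Mat_{d_i}(\KK)$. We regard a representation $X$ as a point of the first space and $\End(X)$ as a subspace of the second, so that
\begin{equation}\label{eq:equiv}
\End(g \cdot X) = g \End(X) g^{-1} \qquad (g \in G).
\end{equation}
The orbit $\OO_X$ is the isomorphism class of $X$. The stabilizer $\Aut(X)$ is a nonempty open subset of $\End(X)$, so it has the same dimension. If $N$ is a tuple of nilpotent matrices, its orbit $\OO_N$ consists of the nilpotent tuples of type $\JF(N)$. Its stabilizer $Z(N)$ is a nonempty open subset of the space of tuples commuting with $N$.

Varieties may be reducible, and $\codim(A,B)$ means $\dim B - \dim A$. We use the following textbook facts.
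\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} An orbit of an algebraic group is open in its closure, hence locally closed.
\item \label{F2} A nonempty locally closed subset of an irreducible variety is dense if and only if its codimension is zero, and it is then open.
\item \label{F3} If $A \to B$ is a surjective morphism of nonempty varieties and all its fibers have dimension $r$, then $\dim A = \dim B + r$.
\item \label{F4} The nilpotent matrices form an irreducible closed subvariety of codimension $r$ in $\Mat_r(\KK)$.
\end{enumerate}

The \new{Tits form} of $Q$ is
\[
\chi(\bv) = \sum_{i} v_i^2 - \sum_{\alpha : i \to j} v_i v_j \qquad (\bv \in \mathbb{Z}^n).
\]
Let $\bl$ be a tuple of partitions with $|\lambda^i| = d_i$. For $k \geqslant 1$, its \new{$k$th column} is the vector $\bc^k \in \mathbb{N}^n$ whose entry $c^k_i$ is the number of parts of $\lambda^i$ of size at least $k$. Then $\sum_k \bc^k = \bd$, and we set
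\[
\chi(\bl) = \sum_{k \geqslant 1} \chi(\bc^k).
\]

\section{A criterion for canonical Jordan recoverability}
\label{s:CJR}

In this section $Q$ is any finite quiver, and $X \in \rep(Q,\bd)$.

\subsection{Generic Jordan form data}

The following lemma is \cite[Lemma 2.1]{GPT}, with the codimension recorded.

\begin{lemma}\label{lem:nend}
The variety $\NEnd(X)$ is irreducible, of codimension $m(X)$ in $\End(X)$.
\end{lemma}

\begin{proof}
Let $r_1,\ldots,r_s$ be the multiplicities of the distinct indecomposable summands of $X$. As $\KK$ is algebraically closed, the quotient of $\End(X)$ by its radical is $\prod_j \Mat_{r_j}(\KK)$. The radical is a nilpotent ideal, so an endomorphism is nilpotent exactly when its image in this quotient is. Thus $\NEnd(X)$ is the preimage of a product of nilpotent cones under a surjective linear map. By \ref{F4}, it is irreducible of codimension $\sum_j r_j = m(X)$.
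\end{proof}

The sets $\OO_N \cap \End(X)$, for $N \in \NEnd(X)$, divide $\NEnd(X)$ into finitely many locally closed pieces. Exactly one piece is therefore dense and open, and its type is $\GenJF(X)$ by definition. Hence, for $N \in \NEnd(X)$,
\begin{equation}\label{eq:nend}
\begin{gathered}
\codim\big(\OO_N \cap \End(X),\, \End(X)\big) \geqslant m(X),\\
\text{with equality if and only if } \JF(N) = \GenJF(X).
\end{gathered}
\end{equation}

\subsection{Representations with a fixed nilpotent endomorphism}

For a tuple $N$ of nilpotent matrices of type $\bl$, consider the vector space
\[
\rep(Q,N) = \{ Y \in \rep(Q,\bd) \mid N \in \End(Y) \}.
\]
By \eqref{eq:equiv}, we have $\rep(Q,\bl) = G \cdot \rep(Q,N)$.

\begin{lemma}\label{lem:tits}
We have $\dim Z(N) - \dim \rep(Q,N) = \chi(\bl)$.
\end{lemma}

\begin{proof}
The space $\Hom_{\KK[t]}(\KK[t]/(t^a), \KK[t]/(t^b))$ has dimension $\min(a,b)$, which is the number of $k \geqslant 1$ with $k \leqslant a$ and $k \leqslant b$. Summing over pairs of Jordan blocks, the linear maps $f$ with $f N_i = N_j f$ form a space of dimension $\sum_k c^k_i c^k_j$. Therefore
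\[
\dim Z(N) = \sum_k \sum_i (c^k_i)^2
\quad\text{and}\quad
\dim \rep(Q,N) = \sum_k \sum_{\alpha : i \to j} c^k_i c^k_j. \qedhere
\]
\end{proof}

Recoverability is defined in \cite{GPT} with $\rep(Q,N)$ in place of $\rep(Q,\bl)$. The next lemma shows that the two definitions agree.

\begin{lemma}\label{lem:def}
Let $N \in \NEnd(X)$ have type $\bl = \GenJF(X)$. Then $X$ is recovered if and only if $\OO_X \cap \rep(Q,N)$ is dense in $\rep(Q,N)$.
\end{lemma}

\begin{proof}
Since $\overline{\OO_X}$ is $G$-stable, it contains $\rep(Q,N)$ if and only if it contains $\rep(Q,\bl)$. Each of the two conditions implies one of these inclusions. Conversely, assume the inclusions hold. Then $\OO_X \subseteq \rep(Q,\bl) \subseteq \overline{\OO_X}$, so $\OO_X$ is dense and open in $\rep(Q,\bl)$ by \ref{F1}. Likewise $\OO_X \cap \rep(Q,N)$ is open in the vector space $\rep(Q,N)$, and it is dense because it contains $X$.
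\end{proof}

\subsection{The dimension count}

\begin{prop}\label{prop:count}
For every $N \in \NEnd(X)$, of type $\bl$,
\[
\codim\big(\OO_X \cap \rep(Q,N),\, \rep(Q,N)\big) = \codim\big(\OO_N \cap \End(X),\, \End(X)\big) - \chi(\bl).
\]
\end{prop}

\begin{proof}
By \eqref{eq:equiv}, we have two descriptions of one closed subset of $G$:
\[
T = \{ g \mid g N g^{-1} \in \End(X) \} = \{ g \mid g^{-1} \cdot X \in \rep(Q,N) \}.
\]
It contains the identity. The morphism $g \mapsto gNg^{-1}$ maps $T$ onto $\OO_N \cap \End(X)$, and its fibers are cosets of $Z(N)$. The morphism $g \mapsto g^{-1} \cdot X$ maps $T$ onto $\OO_X \cap \rep(Q,N)$, and its fibers are cosets of $\Aut(X)$. Computing $\dim T$ twice by \ref{F3}, we get
\[
\dim\big(\OO_N \cap \End(X)\big) + \dim Z(N) = \dim\big(\OO_X \cap \rep(Q,N)\big) + \dim \End(X).
\]
Now substitute $\dim Z(N) = \dim \rep(Q,N) + \chi(\bl)$, from Lemma~\ref{lem:tits}.
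\end{proof}

\begin{cor}\label{cor:crit}
We have $m(X) \geqslant \chi(\GenJF(X))$, with equality if and only if $X$ is recovered.
\end{cor}

\begin{proof}
Choose $N \in \NEnd(X)$ of type $\GenJF(X)$. By Proposition~\ref{prop:count} and \eqref{eq:nend}, the difference $m(X) - \chi(\GenJF(X))$ is the codimension of $\OO_X \cap \rep(Q,N)$ in $\rep(Q,N)$. So it is nonnegative. By \ref{F1}, \ref{F2} and Lemma~\ref{lem:def}, it is zero exactly when $X$ is recovered.
\end{proof}

\section{Proof of the main result}
\label{s:proof}

Let $Q$ be of $A_n$ type, and extend every $\bv \in \mathbb{Z}^n$ by $v_0 = v_{n+1} = 0$. Whatever the orientation,
\begin{equation}\label{eq:squares}
2\chi(\bv) = \sum_{i=1}^{n+1} (v_i - v_{i-1})^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Proposition~\ref{prop:nec}. Assume that it holds, and let $X \in \mathscr{C}$ have dimension vector $\bd$.

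For $1 \leqslant i \leqslant n+1$, let $b_i$ count the summands of $X$ whose interval begins at $i$, and let $e_i$ count those whose interval ends at $i-1$. Then $d_i - d_{i-1} = b_i - e_i$. Since no two intervals are adjacent, one of $b_i$ and $e_i$ is zero. Hence
\[
\sum_{i=1}^{n+1} |d_i - d_{i-1}| = \sum_{i=1}^{n+1} (b_i + e_i) = 2m(X).
\]
Let $\bc^1, \bc^2, \ldots$ be the columns of $\GenJF(X)$. They add up to $\bd$. Using \eqref{eq:squares}, the inequality $x^2 \geqslant |x|$ for integers, and the triangle inequality, we obtain
\begin{align*}
2\chi(\GenJF(X)) &= \sum_{i=1}^{n+1} \sum_k (c^k_i - c^k_{i-1})^2 \geqslant \sum_{i=1}^{n+1} \sum_k |c^k_i - c^k_{i-1}| \\
&\geqslant \sum_{i=1}^{n+1} |d_i - d_{i-1}| = 2m(X).
\end{align*}
Equality must then hold in Corollary~\ref{cor:crit}, and $X$ is recovered.
\end{proof}

\begin{ex}
Take $Q = 1 \to 2 \leftarrow 3$ and $X = X_{\llrr{1,2}} \oplus X_{\llrr{2,2}} \oplus X_{\llrr{2,3}}$. Here $\GenJF(X) = ((1),(2,1),(1))$; see \cite[Section 1.1]{GPT}. The nonzero columns are $(1,2,1)$ and $(0,1,0)$, and $\chi$ takes the values $2$ and $1$ on them. Their sum is $m(X) = 3$, as the proof predicts.
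\end{ex}

\section{To go further}
\label{s:further}

The count also answers two related questions.

\begin{itemize}
\item \textit{What remains true for the other Dynkin quivers?}
\end{itemize}

\begin{theorem}\label{thm:dynkin}
Let $Q$ be of type $A$, $D$ or $E$. Let $\ell : \mathbb{Z}^n \to \mathbb{Z}$ be a linear form with $\ell(\vdim Y) \leqslant 1$ for every indecomposable $Y$, and let $\mathscr{C}_\ell$ be additively generated by the indecomposables for which equality holds. Then $\mathscr{C}_\ell$ is canonically Jordan recoverable. Moreover, $\GenJF$ is a bijection from its isomorphism classes onto the set $\Lambda_\ell$ of tuples of partitions whose columns all satisfy $\chi(\bc^k) = \ell(\bc^k)$.
\end{theorem}

\begin{proof}
Every representation $Y$ satisfies $\ell(\vdim Y) \leqslant m(Y)$, with equality exactly when $Y \in \mathscr{C}_\ell$.

Let $N$ be a nilpotent tuple of any type $\bl$. By Gabriel's theorem \cite{G72}, there are finitely many isomorphism classes of each dimension vector. So some $Y \in \rep(Q,N)$ has $\OO_Y \cap \rep(Q,N)$ dense in $\rep(Q,N)$. Proposition~\ref{prop:count} and \eqref{eq:nend} give
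\begin{equation}\label{eq:chain}
\sum_k \ell(\bc^k) = \ell(\vdim Y) \leqslant m(Y) \leqslant \chi(\bl),
\end{equation}
and the last inequality is an equality exactly when $\GenJF(Y) = \bl$. If $\bl \in \Lambda_\ell$, the two ends agree, so $Y \in \mathscr{C}_\ell$ and $\GenJF(Y) = \bl$. Thus every element of $\Lambda_\ell$ is attained.

Taking $N = 0$ in \eqref{eq:chain} shows that $\ell(\bv) \leqslant \chi(\bv)$ for all $\bv \in \mathbb{N}^n$. Now let $X \in \mathscr{C}_\ell$, and let $\bc^k$ be the columns of $\GenJF(X)$. By Corollary~\ref{cor:crit},
\[
m(X) = \sum_k \ell(\bc^k) \leqslant \sum_k \chi(\bc^k) \leqslant m(X).
\]
So $X$ is recovered, and $\GenJF(X) \in \Lambda_\ell$. Injectivity follows because two dense open subsets of $\rep(Q,\GenJF(X))$ must meet.
\end{proof}

If $p$ is a minuscule vertex, every indecomposable has dimension at most one at $p$. The choice $\ell(\bv) = v_p$ then gives the canonical Jordan recoverability of the category $\mathcal{C}_{Q,p}$ of \cite[Theorem 1.3]{GPT}.

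\begin{itemize}
\item \textit{Where does the interlacing of partitions come from?}
\end{itemize}

Return to type $A_n$. For $\B \subseteq \{1,\ldots,n+1\}$, let $\mathscr{C}(\B)$ be additively generated by the $X_{\llrr{a,b}}$ with $a \in \B$ and $b+1 \notin \B$. Every canonically Jordan recoverable subcategory lies in one of these, by Proposition~\ref{prop:nec}: take for $\B$ the set of lower ends of its intervals. Write $\lambda \succeq \mu$ if $\lambda_1 \geqslant \mu_1 \geqslant \lambda_2 \geqslant \mu_2 \geqslant \cdots$, and let $\lambda^0$ and $\lambda^{n+1}$ be the empty partition.

\begin{cor}\label{cor:rsk}
The map $\GenJF$ is a bijection from the isomorphism classes of $\mathscr{C}(\B)$ onto the tuples $\bl$ such that, for $1 \leqslant i \leqslant n+1$, we have $\lambda^i \succeq \lambda^{i-1}$ if $i \in \B$, and $\lambda^{i-1} \succeq \lambda^i$ if $i \notin \B$.
\end{cor}

\begin{proof}
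Put $\delta_i = v_i - v_{i-1}$ and $\ell(\bv) = \sum_{i \in \B} \delta_i$. On $\vdim X_{\llrr{a,b}}$, this form takes the value $\mathbf{1}_{a \in \B} - \mathbf{1}_{b+1 \in \B}$. So Theorem~\ref{thm:dynkin} applies, with $\mathscr{C}_\ell = \mathscr{C}(\B)$.

Let $\varepsilon_i = 1$ for $i \in \B$, and $\varepsilon_i = -1$ otherwise. Since $\sum_i \delta_i = 0$, equation \eqref{eq:squares} gives
\[
2\big(\chi(\bv) - \ell(\bv)\big) = \sum_{i=1}^{n+1} \delta_i(\delta_i - \varepsilon_i).
\]
Each term is nonnegative. Hence $\bl \in \Lambda_\ell$ if and only if $c^k_i - c^k_{i-1} \in \{0,\varepsilon_i\}$ for all $i$ and $k$. Finally, $\lambda \succeq \mu$ holds exactly when each column of the Young diagram of $\lambda$ exceeds the corresponding column of $\mu$ by $0$ or $1$.
\end{proof}

These interlacing relations are the storability conditions of \cite{Deq23}, and the bijection is the one behind the extended RSK correspondence of \cite{Deq24}. In \cite{Deq23} the relations have to be carried through the whole induction. Here they are read off afterwards, as the equality case of the count.

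\end{document}
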